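\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{Slod}{S{\l}odkowski's $\lambda$-lemma}
\newtheorem*{AB}{Ahlfors--Bers Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\di}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\SSS}{\mathcal S}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof of the $\lambda$-lemma\\ for families of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Firsova and Lyubich proved that a holomorphic motion of the boundaries in a
holomorphic family of bordered Riemann surfaces extends to the surfaces
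themselves. We reduce this theorem directly to the planar $\la$-lemma, by means
of the flow of a vector field and without Teichm\"uller spaces. Their theorem on
the quasiconformal equivalence of the critical loci of H\'enon maps follows.
\end{abstract}

\section{Introduction}

A \emph{holomorphic motion} moves the points of a set along holomorphic functions
of a parameter, without collisions. In the Riemann sphere such a motion is
automatically quasiconformal and extends to the closure of the set \cite{L,MSS}.
If the parameter ranges over a disk, the motion extends to the whole sphere. This
was shown over a smaller disk in \cite{BR,ST}, and over the original one by
S{\l}odkowski \cite{S}.

These statements fail in $\C^2$. Firsova and Lyubich \cite{FL} found a substitute
for motions confined to a holomorphic family of compact bordered Riemann surfaces
$\bar S_\la\subset\C^2$: if the boundaries move holomorphically, then so do the
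surfaces. Their proof shows that the family traces a holomorphic curve in the
infinite-dimensional Teichm\"uller space of $S_0$. To this end they describe the
kernel of the projection from Beltrami forms to that space, and solve a
$\bar\di$-equation using the Riemann--Roch theorem on the double of $S_0$ and a
theorem on maximal ideals in an algebra of holomorphic functions. Then they lift
the curve to Beltrami forms and identify the family with a part of the universal
curve.

The proof given here needs none of these tools. It rests on one observation:
flowing along a suitable vector field, away from any chosen fiber, gives a smooth
motion that is holomorphic \emph{to first order at that fiber}. The uniformization
of a fiber by a quasidisk does not depend on the fiber we started from. It is
therefore holomorphic to first order at every parameter, that is, holomorphic. This
moves the problem to the sphere, where S{\l}odkowski's theorem applies. Apart from
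classical facts, we quote only that theorem and the Ahlfors--Bers theorem. Both
are used in \cite{FL} as well.

The plan of uniformizing the family and then appealing to S{\l}odkowski's theorem
comes from \cite{FL}. The quasidisks are those of Bers \cite{B}. For families that
admit local holomorphic motions, the corresponding universal property is due to
Earle and Fowler \cite{EF}. Our vector field is the lift of $\di/\di\la$ familiar
from Kodaira--Spencer theory, and our last step adapts the way Earle, Kra and
Krushkal \cite{EKK} make S{\l}odkowski's theorem equivariant.

The motivation in \cite{FL} was the \emph{critical locus} of a complex H\'enon map,
which is described for various parameters in \cite{LR,F,FRT}. In
Section~\ref{sec:dyn} we deduce that the critical loci of small perturbations of
quadratic polynomials with Cantor Julia sets are quasiconformally equivalent. That
deduction follows \cite{FL} and takes the same geometric input from \cite{F}.

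\section{Background}

\subsection{Notations}
We write $\De$ for the unit disk, $\HH$ for the upper half-plane, and
$E=\hat\C\sm\HH$ for its complement in the Riemann sphere. ``Smooth'' means
$C^\infty$ up to the boundary, and ``qc'' means quasiconformal. For $\la\in\De$ put
$K_\la=(1+|\la|)/(1-|\la|)$. Maps into a complex manifold are differentiated in
local holomorphic coordinates.

\subsection{$\la$-lemma}

\begin{definition}
A holomorphic motion of a subset $A$ of a complex manifold $M$ is a family of
injections $f_\la:A\to M$, $\la\in\De$, such that $f_0=\id$ and every
\emph{orbit} $\la\mapsto f_\la(z)$ is holomorphic.
\end{definition}

Thus any collection of holomorphic maps $\De\to M$ with pairwise disjoint graphs is
the set of orbits of a holomorphic motion.

\begin{Slod}[\cite{S}; for the regularity, \cite{MSS,BR}]
Every holomorphic motion of a subset of $\hat\C$ extends to a holomorphic motion
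$H$ of $\hat\C$. The point $H_\la(z)$ is continuous in $(\la,z)$, and $H_\la$ is a
$K_\la$-qc homeomorphism of $\hat\C$.
\end{Slod}

\subsection{Elements of quasiconformal theory}

\begin{AB}[\cite{AB}]
For each $\mu$ in the open unit ball of $L^\infty(\C)$ there is a unique qc
homeomorphism $w^\mu$ of $\hat\C$ that has Beltrami coefficient $\mu$ and fixes
$0,1,\infty$. The point $w^\mu(z)$ is continuous in $(\mu,z)$, and holomorphic in
$\mu$ for each fixed $z$.
\end{AB}

A qc homeomorphism of $\HH$ extends to a homeomorphism of its closure, and a
homeomorphism that is $K$-qc off an analytic curve is $K$-qc \cite[Ch.~I]{LV}.

Finally, let $\bar S$ be a compact connected Riemann surface with non-empty
boundary. The universal covering $p:\HH\to S$ of its interior extends to a
topological covering $p:\HH\cup I\to\bar S$, where $I=p^{-1}(\di S)$ is open and
dense in $\di\HH$. (The set $I$ is the complement of the limit set of the deck
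group; see \cite[Ch.~3]{H}.)

\section{$\la$-Lemma for families of Riemann surfaces}

Let $M$ be a complex manifold; in \cite{FL}, $M=\C^2$. Let
$\bar\SSS\subset\De\times M$ be a smooth submanifold with boundary whose interior
$\SSS$ is a complex surface. Assume that the projection $\bar\SSS\to\De$ is a smooth
locally trivial fibration, and that its fibers $\bar S_\la\subset M$ are compact
Riemann surfaces with non-empty boundaries $\di S_\la$ and interiors $S_\la$. We may
take the fibers connected, since components can be treated separately. By
continuity, the tangent spaces of $\bar\SSS$ and $\bar S_\la$ are complex at
boundary points too.

A \emph{section} is a holomorphic map $s:\De\to M$ with $s(\la)\in S_\la$ for all
$\la$. Two sections are \emph{disjoint} if their graphs are.

\begin{theorem}\label{main}
Let $f$ be a holomorphic motion of $\di S_0$ with $f_\la(\di S_0)=\di S_\la$ for all
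$\la\in\De$. Then $f$ extends to a holomorphic motion $\tilde f$ of $\bar S_0$ with
$\tilde f_\la(S_0)=S_\la$ for all $\la\in\De$.

Moreover, $\tilde f_\la:\bar S_0\to\bar S_\la$ is a homeomorphism, $K_\la$-qc on
$S_0$, and any given family of pairwise disjoint sections can be included among the
orbits of $\tilde f$.
\end{theorem}

The first assertion is \cite[Theorem 3.1]{FL}. The maps $f_\la$ are assumed there to
be diffeomorphisms; by the next lemma this is automatic.

\begin{lemma}\label{lem:flow}
There are diffeomorphisms $T_{a,b}:\bar S_a\to\bar S_b$, depending smoothly on
$a,b\in\De$, such that $T_{a,a}=\id$, $T_{a,b}=f_b\circ f_a^{-1}$ on $\di S_a$, and
\begin{equation}\label{eq:first}
\frac{\di T_{a,b}(z)}{\di\bar b}\bigg|_{b=a}=0\qquad\text{for all } z\in\bar S_a .
\end{equation}
\end{lemma}

\begin{proof}
A tangent space of $\di\SSS$ is a real hyperplane in a complex $2$-plane. So it
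contains exactly one complex line, and this line depends smoothly on the point. The
graphs of the orbits of $f$ are holomorphic curves filling $\di\SSS$, so they are
tangent to these lines. Hence the vectors $(1,\di f_\la/\di\la)$ form a smooth field
along $\di\SSS$. By a partition of unity, extend it to a smooth field of the form
$(1,V)$ tangent to $\bar\SSS$.

The field $(b-a)(1,V)$ is also tangent to $\bar\SSS$, because the tangent spaces are
complex. On $\di\SSS$ it is tangent to the graphs of the orbits. A trajectory that
starts over $a$ runs over the segment $[a,b]$ and, the fibers being compact, reaches
the fiber over $b$ at time $1$. Let $T_{a,b}$ be this time-one map; its inverse is
$T_{b,a}$. Formula \eqref{eq:first} follows from
\[
T_{a,b}(z)=z+(b-a)V(a,z)+O(|b-a|^2).\qedhere
\]
\end{proof}

Fix the covering $p:\HH\cup I\to\bar S_0$. An orientation preserving diffeomorphism
$g:\bar S_0\to\bar S_\la$ is qc by compactness. Let $\mu_g$ be the Beltrami
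coefficient of $g\circ p$ on $\HH$, extended by $0$ to $E$. Put
\[
w_g=w^{\mu_g},\qquad P_g=g\circ p\circ w_g^{-1}:\ w_g(\HH)\to S_\la .
\]
Since $g\circ p$ and $w_g$ have the same Beltrami coefficient on $\HH$, the map $P_g$
is a holomorphic covering. The following fact is standard.

\begin{lemma}\label{lem:iso}
If $g$ and $g'$ are isotopic rel $\di S_0$, then $w_g=w_{g'}$ on $E$, and
$P_g=P_{g'}$.
\end{lemma}

\begin{proof}
Lift the isotopy from $\id$ to $g^{-1}\circ g'$ to $\HH\cup I$. We obtain a qc
homeomorphism $h$ of $\HH$ with $g\circ p\circ h=g'\circ p$ that fixes every point of
$I$, and hence of $\di\HH$. Extended by the identity on $E$, it is a qc homeomorphism
of $\hat\C$. The map $w_g\circ h$ fixes $0,1,\infty$ and has Beltrami coefficient
$\mu_{g'}$. So $w_{g'}=w_g\circ h$, which gives both claims.
\end{proof}

Write $w_\la$ and $P_\la$ for the maps associated with $g=T_{0,\la}$. Thus $w_0=\id$
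and $P_0=p$. The coefficient of $w_\la$ is continuous in $\la$ in the
$L^\infty$-norm, so $(\la,z)\mapsto(\la,w_\la(z))$ is a homeomorphism of
$\De\times\hat\C$. Let $\DD$ be the image of $\De\times\HH$ under it. The map
\[
P:\DD\to\SSS,\qquad P(\la,\zeta)=(\la,P_\la(\zeta)),
\]
is a topological covering, as it differs from $\id\times p$ by homeomorphisms.

\begin{lemma}\label{lem:hol}
For each $z\in E$, the map $\la\mapsto w_\la(z)$ is holomorphic. The covering $P$ is
holomorphic.
\end{lemma}

\begin{proof}
Fix $a\in\De$. Call a function of $\la$ \emph{good} if it has a complex derivative at
$\la=a$. Put $g_\la=T_{a,\la}\circ T_{0,a}$. The maps
$T_{\theta a,\la}\circ T_{0,\theta a}$, $0\le\theta\le1$, form an isotopy rel
$\di S_0$ from $T_{0,\la}$ to $g_\la$. By Lemma~\ref{lem:iso},
\begin{equation}\label{eq:same}
w_\la=w_{g_\la}\ \text{ on } E,\qquad
P_\la\circ w_{g_\la}=g_\la\circ p\ \text{ on }\HH .
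\end{equation}

Let $\nu_\la$ be the Beltrami form of $g_\la$ on $\bar S_0$, so that
$\bar\di g_\la=\nu_\la\,\di g_\la$. By \eqref{eq:first}, $\di g_\la/\di\bar\la$
vanishes identically on $\bar S_0$ when $\la=a$. Differentiating the equation in
$\bar\la$ and using $\di g_a\ne0$, we get $\di\nu_\la/\di\bar\la=0$ at $\la=a$. Since
$\nu_\la$ is smooth on $\De\times\bar S_0$ and $\bar S_0$ is compact, $\nu_\la$ is good
as an $L^\infty$-valued function. Then so is its lift $\mu_{g_\la}$. By the
Ahlfors--Bers Theorem, $w_{g_\la}(z)$ is good for every $z$. In particular, by
\eqref{eq:same}, $w_\la(z)$ is good for $z\in E$.

Now let $(a,\zeta)\in\DD$. Put $z=w_{g_a}^{-1}(\zeta)$ and $\zeta_\la=w_{g_\la}(z)$.
As $P_\la(\zeta)$ is jointly continuous and holomorphic in $\zeta$, its derivative
$P_\la'(\zeta)$ is jointly continuous by the Cauchy formula. So \eqref{eq:same} gives
\[
P_\la(\zeta)=g_\la(p(z))-\bigl(P_a'(\zeta)+o(1)\bigr)(\zeta_\la-\zeta_a)
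\qquad\text{as }\la\to a .
\]
Both $g_\la(p(z))$ and $\zeta_\la$ are good, hence so is $P_\la(\zeta)$.

Since $a$ was arbitrary, the first claim follows. Likewise $P$ is continuous and
holomorphic in each variable, so it is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Zorn's lemma, the given family of sections (possibly empty) is contained in a
maximal family $\FF$ of pairwise disjoint sections. Since $\De$ is simply connected,
the $P$-preimage of the graph of a section is a disjoint union of graphs of
holomorphic functions on $\De$. Call these functions its \emph{lifts}.

The lifts of all members of $\FF$, together with the functions $\la\mapsto w_\la(z)$
for $z\in E$, have pairwise disjoint graphs. So they form a holomorphic motion of a
subset of $\hat\C$. Extend it to a motion $H$ of $\hat\C$ by S{\l}odkowski's
$\la$-lemma. As $H_\la=w_\la$ on $E$, we have $H_\la(\HH)=w_\la(\HH)$. Thus every
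$z\in\HH$ defines a section
\[
s_z(\la)=P_\la(H_\la(z)),
\]
and these sections pass through all points of all the fibers $S_\la$.

By maximality, $s_z$ meets some $s\in\FF$. Then the orbit $\la\mapsto H_\la(z)$ meets
a lift of $s$. That lift is itself an orbit of $H$, so the two coincide and $s_z=s$.
Hence every point of every $S_\la$ lies on a member of $\FF$, necessarily a unique
one. The members of $\FF$ and the orbits of $f$ are therefore the orbits of the
required motion $\tilde f$.

To see its regularity, note that
\[
\tilde f_\la\circ p=T_{0,\la}\circ p\circ w_\la^{-1}\circ H_\la
\qquad\text{on }\HH\cup I .
\]
Indeed, at $z\in\HH$ both sides equal $s_z(\la)$, and at $z\in I$ both equal
$f_\la(p(z))$. So the bijection $\tilde f_\la$ is continuous on the compact surface
$\bar S_0$, and is a homeomorphism. On $S_0$ it is locally
$P_\la\circ H_\la\circ p^{-1}$, which is $K_\la$-qc.
\end{proof}

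\section{Application to dynamics}\label{sec:dyn}

\subsection{Background on H\'enon maps}
For $t=(a,c)\in\C^*\times\C$ let $F_t(x,y)=(x^2+c-ay,\,x)$. Let $U_t^+$ and $U_t^-$ be
the sets of points that escape to infinity in forward and in backward time. These
sets carry multivalued B\"ottcher functions $\phi_{t,\pm}$, whose local branches are
holomorphic in $(t,x,y)$ and whose level sets define a foliation of each set
\cite{HOV}. The forward Green function is $G_t^+=\log|\phi_{t,+}|$.

\subsection{Critical locus}
The \emph{critical locus} $\CC_t\subset U_t^+\cap U_t^-$ consists of the points where
the two foliations are tangent. It is $F_t$-invariant, and it is the zero set of the
holomorphic function $W_t$ defined by
\[
d\log\phi_{t,+}\wedge d\log\phi_{t,-}=W_t\,dx\wedge dy .
\]
Let $\Lambda$ be the set of small perturbations of quadratic polynomials with
disconnected Julia sets, as specified in the next subsection.

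\begin{theorem}[{\cite[Theorem 4.1]{FL}}]\label{main2}
For any $t,t'\in\Lambda$ there is a qc homeomorphism $\CC_t\to\CC_{t'}$. It can be
chosen to conjugate $F_t$ to $F_{t'}$.
\end{theorem}

\subsection{Topological description of the critical locus}
Put $u=(y^2+c-x)/a$. For positive constants $r,\alpha,\epsilon$ consider the regions
\begin{align*}
\Omega_t^n&=\{2^{-n-1}r\le G_t^+\le2^{-n}r,\ \ |y|\le\alpha,\ \ |u|\ge\alpha\},
\qquad n\ge0,\\
\Upsilon_t&=\{G_t^+\ge r,\ \ |y|\le\epsilon,\ \ |u|\ge\alpha\}.
\end{align*}
We quote Firsova's description of $\CC_t$ (see Theorem 2.1, Section 7, and Lemmas
11.4, 13.1 and 13.7 in the arXiv version of \cite{F}). The constants are taken
locally uniform in $c$, as in \cite[\S4.4]{FL}.

\begin{prop}[\cite{F}]\label{prop:F}
For every $c_0$ outside the Mandelbrot set there are $r,\alpha,\epsilon,\delta>0$ such
that the following holds for $t$ in $N(c_0)=\{0<|a|<\delta,\ |c-c_0|<\delta\}$.
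\begin{enumerate}
\item The curve $\CC_t$ is non-singular: $dW_t\neq0$ on it.\footnote{In \cite{F} the
curve is shown to be smooth and connected, and $W_t$ vanishes simply near
$(\infty,0)$. So $W_t$ vanishes simply along all of $\CC_t$.} Near the point
$(\infty,0)\in\hat\C\times\C$ it is the graph of a function $y=y_t(1/x)$, holomorphic
in $(t,1/x)$, with $y_t(0)=0$.
\item The set $\CC_t\cap\Omega_t^n$ consists of $2^n$ spheres with six holes, and
$(\CC_t\cap\Upsilon_t)\cup\{(\infty,0)\}$ is an annulus. These \emph{pieces} are
compact bordered surfaces that vary continuously with $t$. At a boundary point of a
piece, exactly one of the inequalities defining its region is an equality.
\item Delete $(\infty,0)$, and call the images of the pieces under $F_t^k$,
$k\in\mathbb Z$, \emph{tiles}. The tiles cover $\CC_t$ and have disjoint interiors.
Each boundary curve of a tile is shared with exactly one other tile, in a pattern
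independent of $t$.
\end{enumerate}
\end{prop}

We take $\Lambda=\bigcup_{c_0}N(c_0)$. This open set is connected, because each
$N(c_0)$ and the complement of the Mandelbrot set are connected.

\subsection{Proof of Theorem \ref{main2}}
Take a holomorphic disk $\la\mapsto t(\la)$ in some $N(c_0)$, and index all objects by
$\la\in\De$. By (1), the curves $\CC_\la\cup\{(\infty,0)\}$ form a complex surface in
$\De\times M$, where $M=\hat\C\times\C$, and its projection to $\De$ is a submersion.

Consider the family formed by one piece. By (2), near a boundary point it is cut out
of this surface by a single inequality $|\psi|\le1$ or $|\psi|\ge1$. Here $\psi$ is a
constant multiple of $y$, of $u$, or of a branch of $\phi_{\la,+}$. The restriction of
$\psi$ to $\CC_\la$ is not critical at that point. Otherwise the piece would locally
consist of several sectors with a common vertex, and would not be a bordered surface.
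So $(\la,\psi)$ are local coordinates there, and by Ehresmann's theorem the family is
a smooth locally trivial fibration over $\De$.

The holomorphic curves $\psi=\mathrm{const}$ foliate the boundary of the family,
transversally to its compact fibers. Each leaf therefore covers $\De$, and so is a
graph over $\De$. Thus the boundary of the piece moves holomorphically.

Extend this motion to the piece by Theorem~\ref{main}. For the annulus, include the
constant section $(\infty,0)$ among the orbits. Then carry the motions to all tiles
by the iterates of $F_\la$. The motions of two adjacent tiles agree on their common
curve, because a real hypersurface in a complex surface has at most one foliation by
holomorphic curves.

By (3), we obtain a homeomorphism $\CC_0\to\CC_\la$ that conjugates $F_0$ to $F_\la$.
It is $K_\la$-qc inside every tile, with the same constant for all of them. The tiles
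meet along analytic curves, so it is $K_\la$-qc on $\CC_0$.

Every $t\in\Lambda$ is the center of a ball contained in some $N(c_0)$, and this ball
is a union of holomorphic disks centered at $t$. Hence the qc conjugacy class of
$F_t|_{\CC_t}$ is locally constant on $\Lambda$. Since $\Lambda$ is connected, it is
constant. \qed

\begin{thebibliography}{MSS}

\bibitem[AB]{AB} L.~Ahlfors and L.~Bers, \emph{Riemann's mapping theorem for variable
metrics}, Ann. of Math. \textbf{72} (1960), 385--404.

\bibitem[B]{B} L.~Bers, \emph{Fiber spaces over Teichm\"uller spaces}, Acta Math.
\textbf{130} (1973), 89--126.

\bibitem[BR]{BR} L.~Bers and H.~Royden, \emph{Holomorphic families of injections},
Acta Math. \textbf{157} (1986), 259--286.

\bibitem[EF]{EF} C.~Earle and R.~Fowler, \emph{Holomorphic families of open Riemann
surfaces}, Math. Ann. \textbf{270} (1985), 249--273.

\bibitem[EKK]{EKK} C.~Earle, I.~Kra and S.~Krushkal, \emph{Holomorphic motions and
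Teichm\"uller spaces}, Trans. Amer. Math. Soc. \textbf{343} (1994), 927--948.

\bibitem[F]{F} T.~Firsova, \emph{The critical locus for complex H\'enon maps}, Indiana
Univ. Math. J. \textbf{61} (2012), 1603--1641; arXiv:1102.3924.

\bibitem[FL]{FL} T.~Firsova and M.~Lyubich, \emph{$\lambda$-lemma for families of
Riemann surfaces and the critical loci of complex H\'enon maps}, Conform. Geom. Dyn.
\textbf{21} (2017), 111--125. Numbering and the account of the proof refer to
arXiv:1404.3910.

\bibitem[FRT]{FRT} T.~Firsova, R.~Radu and R.~Tanase, \emph{Critical locus for H\'enon
maps in an HOV region}, arXiv:2211.12430.

\bibitem[H]{H} J.~H.~Hubbard, \emph{Teichm\"uller Theory and Applications to Geometry,
Topology, and Dynamics}, Vol.~1, Matrix Editions, 2006.

\bibitem[HOV]{HOV} J.~H.~Hubbard and R.~Oberste-Vorth, \emph{H\'enon mappings in the
complex domain. I}, Publ. Math. IH\'ES \textbf{79} (1994), 5--46.

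\bibitem[LV]{LV} O.~Lehto and K.~Virtanen, \emph{Quasiconformal Mappings in the Plane},
2nd ed., Springer, 1973.

\bibitem[L]{L} M.~Lyubich, \emph{Some typical properties of the dynamics of rational
maps}, Russian Math. Surveys \textbf{38} (1983), 154--155.

\bibitem[LR]{LR} M.~Lyubich and J.~Robertson, \emph{The critical locus and rigidity of
foliations of complex H\'enon maps}, arXiv:2101.12148.

\bibitem[MSS]{MSS} R.~Ma\~n\'e, P.~Sad and D.~Sullivan, \emph{On the dynamics of
rational maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 193--217.

\bibitem[S]{S} Z.~S{\l}odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc.
Amer. Math. Soc. \textbf{111} (1991), 347--355.

\bibitem[ST]{ST} D.~Sullivan and W.~Thurston, \emph{Extending holomorphic motions},
Acta Math. \textbf{157} (1986), 243--257.

\end{thebibliography}

\end{document}
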